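\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CAR}{\mathrm{CAR}}
\DeclareMathOperator{\tr}{tr}
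\DeclareMathOperator*{\slim}{s-lim}

\title{A short proof of the thermodynamic limit theorem\\
for two-time measurement entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Benoist, Bruneau, Jak\v{s}i\'c, Panati and Pillet showed that the modular formula
for two-time measurement entropy production is the limit of its finite-volume
counterparts. We give a short proof of their theorem, in its abstract form and for
both spin and free Fermi reservoirs. The proof uses neither analytic continuation
nor the entropy production observable. For spin systems it works at all temperatures
and also covers time-evolved initial states.}

\tableofcontents

\section{Introduction}

This note gives a new proof of the main results of~\cite{TDL}. We keep most of the
notation of that paper but use none of its lemmas. The reader is expected to know the
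basic facts of modular theory, as found in~\cite{BR}.

Consider a $C^\ast$-dynamical system $(\cO,\tau)$ and a modular state $\omega$, that
is, a $(\varsigma,-1)$-KMS state for some $C^\ast$-dynamics $\varsigma$. Put
$\omega_t=\omega\circ\tau^t$. As in~\cite{Note,TDL}, we suppose that $\tau$ extends to
the von Neumann algebra generated by $\cO$ in the GNS representation of $\omega$, and
that the Connes cocycles $[D\omega_t:D\omega]_\alpha$, $\alpha\in\ii\rr$, belong to the
image of $\cO$. The law of the two-time measurement entropy production (2TMEP) in an
$\omega$-normal state $\nu$ is defined in~\cite[Theorem~1.3]{Note} as the probability
measure $Q_{\nu,t}$ such that, for $\alpha\in\ii\rr$,
\begin{equation}\label{def}
\int_\rr\e^{-\alpha s}\,\dd Q_{\nu,t}(s)=\fF_{\nu,t}(\alpha)
:=\lim_{R\to\infty}\frac1R\int_0^R
\nu\bigl(\varsigma^\theta([D\omega_{-t}:D\omega]_\alpha)\bigr)\,\dd\theta .
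\end{equation}
In finite dimension this is the law of the difference of two measurements of
$-\log\omega$ made a time $t$ apart. The average over $\theta$ accounts for the
decoherence caused by the first measurement. See~\cite{Review} for a recent survey.

The main theorem of~\cite{TDL} says that \eqref{def} is the thermodynamic limit (TDL)
of these finite-dimensional laws. It has two parts. In Part~(1) the finite system
starts in the restriction of a given normal state, and in Part~(2) it starts in its own
reference state evolved for a time $s$. The theorem is proved in an abstract
form~\cite[Theorem~2.3]{TDL}. Its hypotheses are then verified for open quantum spin
systems (OQ2S) at high temperature, for Part~(1) only~\cite[Theorem~3.3]{TDL}, and for
the electronic black box model (EBBM)~\cite[Theorem~4.2]{TDL}. Earlier treatments of
the TDL~\cite{JOPP,JOPS,BPR} concern the case $\nu=\omega$, where the average over
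$\theta$ plays no role. For general $\nu$ we know of no proof other than that
of~\cite{TDL}.

Most of the work in~\cite{TDL} goes into the cocycles. Their generator is expressed
through the entropy production observable, they are recovered from it by a second
perturbation series, and this series is controlled in a complex strip. For spin systems
the control comes from a three lines argument and needs high temperature. Our proof
rests on three observations.
\begin{enumerate}[(a)]
\item The averages in~\eqref{def} commute with the TDL by the argument that F.~Riesz
used for the mean ergodic theorem: it suffices to test on invariant vectors and on
coboundaries.
\item The normalization $\omega_s(1)=1$ is enough to pass to the limit in Part~(2).
The cocycle need not be continued to $\alpha=\frac12$.
\item For a local perturbation,
$[D\omega_{-t}:D\omega]_{\ii\theta}=\Gamma_t\,\varsigma^\theta(\Gamma_t^\ast)$, where
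$\Gamma_t$ is the interaction picture propagator. This identity is well known. It
underlies~\cite{JP03}, and it occurs in the proof of~\cite[Lemma~2.4]{TDL}, where it is
differentiated in $\theta$. We take the limit in it as it stands.
\end{enumerate}
The treatment of spin systems in~\cite{TDL} also quotes Araki's continuity theorem for
modular operators~\cite{Araki} and a theorem of Jak\v{s}i\'c and Pillet on eigenvalues
of Liouvilleans~\cite{JP01}. We include short proofs of what is needed from both.

The simpler proof gives somewhat more. Part~(1) holds for all normal states rather than
for a dense set of them. Part~(2) holds without the analyticity assumptions (TDL1) and
(TDL4) of~\cite{TDL}. For OQ2S both parts hold at all temperatures, which was left open
in~\cite[Section~3.4, Remarks~3 and~5]{TDL}.

One point in the statement needs care. In the EBBM a local algebra acts on the GNS space
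in two ways, through the finite-volume and through the infinite-volume representation.
The proof in~\cite{TDL} computes with the former, and we restrict states accordingly.
With the latter, Part~(1) is false in general; see Proposition~\ref{prop:counter}.

Section~\ref{sec:abstract} contains the abstract theorem, and Sections~\ref{sec:spin}
and~\ref{sec:ebbm} treat the two models. The remarks that close these two sections are
not used in the proofs. They recover the auxiliary properties listed in the statements
of~\cite{TDL} and give the counterexample just mentioned.

\section{The abstract TDL theorem}\label{sec:abstract}

\subsection{The general scheme}

Let $(\cH,\pi,\Omega)$ be the GNS representation of $\omega$ and $\fM=\pi(\cO)''$. We
usually omit $\pi$. Normal states are given by density matrices on $\cH$, whose set is
denoted by $\cN$. The relative modular operator $\Delta_t=\Delta_{\omega_t|\omega}$ is
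the positive injective self-adjoint operator such that $\fM\Omega$ is a core for
$\Delta_t^{1/2}$ and
\begin{equation}\label{form}
\langle\Delta_t^{1/2}A\Omega,\Delta_t^{1/2}B\Omega\rangle=\omega_t(BA^\ast),
\qquad A,B\in\fM .
\end{equation}
The modular operator is $\Delta=\Delta_0$, the modular conjugation is $J$, and
\[
\varsigma^\theta(A)=\Delta^{\ii\theta}A\Delta^{-\ii\theta},\qquad
[D\omega_t:D\omega]_\alpha=\Delta_t^\alpha\Delta^{-\alpha}.
\]
Since $AB\Omega=BA\Omega$ for $A\in\fM$, $B\in\fM'$, and $\fM'\Omega$ is dense,
\begin{equation}\label{sep}
\text{a bounded net in $\fM$ that converges on $\Omega$ converges strongly.}
\end{equation}
Let $P$ be the orthogonal projection onto $\ker\log\Delta$. By the mean ergodic theorem
and~\eqref{sep},
\[
\cE(A)=\slim_{R\to\infty}\frac1R\int_0^R\varsigma^\theta(A)\,\dd\theta
\]
exists for $A\in\fM$, and $\cE(A)\Omega=PA\Omega$. This is the familiar
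Kov\'acs--Sz\H{u}cs average. The use of $P$ to evaluate~\eqref{def} comes
from~\cite{Note}.

The approximating systems $(\cO_\Lambda,\tau_\Lambda,\omega_\Lambda)$ are indexed by a
directed set $\cI$ with a cofinal sequence.\footnote{Limits can then be tested along
sequences, so that dominated convergence and L\'evy's continuity theorem apply. This is
implicit in~\cite{TDL}, where L\'evy's theorem is applied to the same nets. In both
models $\cI$ is countable.} The $\cO_\Lambda$ are finite-dimensional unital
$C^\ast$-subalgebras of $\cO$ that increase to a dense subalgebra $\cO_\loc$, and the
states $\omega_\Lambda$ are faithful. Each $\cO_\Lambda$ acts on $\cH$ through a
representation $\pi_\Lambda$ with
$\omega_\Lambda=\langle\Omega,\pi_\Lambda(\cdot)\Omega\rangle$, so that
$\cH_\Lambda=\pi_\Lambda(\cO_\Lambda)\Omega$ is the GNS space of
$\omega_\Lambda$.\footnote{If $\pi_\Lambda$ is given only on $\cH_\Lambda$, put
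$\pi_\Lambda(A)=\omega_\Lambda(A)1$ on $\cH_\Lambda^\perp$. The proof of
Theorem~\ref{thm:main} uses multiplicativity only on $\cH_\Lambda$.} The objects
introduced above have finite-volume versions, marked by a subscript $\Lambda$. On
$\cH_\Lambda^\perp$ we extend $\Delta_\Lambda$ and $\Delta_{\Lambda,t}$ by the identity,
and $J_\Lambda$ by an anti-unitary involution. The restriction of $\nu\in\cN$ to
$\cO_\Lambda$ is the state
\begin{equation}\label{restr}
\nu_\Lambda(A)=\tr(\nu\,\pi_\Lambda(A)).
\end{equation}

We make three assumptions.
\begin{quote}
{\bf (A1)} $\slim_\Lambda\Delta_\Lambda^{\ii\theta}=\Delta^{\ii\theta}$ for every
$\theta\in\rr$.

{\bf (A2)} $\ker\log\Delta\subseteq\ker\log\Delta_\Lambda$ for every $\Lambda$.

{\bf (A3)} $\lim_\Lambda\Delta_{\Lambda,t}^\alpha\Omega=\Delta_t^\alpha\Omega$ for every
$t\in\rr$ and $\alpha\in\ii\rr$.
\end{quote}
A fourth is used only in Part~(1), and only when $\pi_\Lambda$ is not the restriction
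of $\pi$.
\begin{quote}
{\bf (A4)} $\slim_\Lambda\pi_\Lambda(A)=\pi(A)$ for $A\in\cO_\loc$, and
$\slim_\Lambda J_\Lambda=J$.
\end{quote}
With $\cO_\Lambda$ acting through $\pi_\Lambda$, all four are among the hypotheses
of~\cite[Theorem~2.3]{TDL}. Indeed, (A1), (A2) and the second half of (A4) make up
(TDL3), (A3) is (TDL2)(6) applied to $\Omega$, and the first half of (A4) is (TDL2)(4)
at $t=0$. That theorem is therefore contained in the following one.

\begin{theorem}\label{thm:main}
Assume {\rm (A1)--(A3)}, and let $t\in\rr$, $\alpha\in\ii\rr$.
\begin{enumerate}[{\bf (1)}]
\item If $\pi_\Lambda=\pi|_{\cO_\Lambda}$ for all $\Lambda$, or if {\rm (A4)} holds,
then for every $\nu\in\cN$,
\[
\lim_\Lambda\fF_{\nu_\Lambda,t}(\alpha)=\fF_{\nu,t}(\alpha),\qquad
\lim_\Lambda Q_{\nu_\Lambda,t}=Q_{\nu,t}\ \text{weakly}.
\]
\item For every $s\in\rr$, with $\omega_{\Lambda,s}=\omega_\Lambda\circ\tau_\Lambda^s$,
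\[
\lim_\Lambda\fF_{\omega_{\Lambda,s},t}(\alpha)=\fF_{\omega_s,t}(\alpha),\qquad
\lim_\Lambda Q_{\omega_{\Lambda,s},t}=Q_{\omega_s,t}\ \text{weakly}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By L\'evy's continuity theorem it is enough to treat the functions $\fF$. They are the
expectations, in the respective initial states, of the contractions
\[
Y=\cE([D\omega_{-t}:D\omega]_\alpha)\in\fM,\qquad
Y_\Lambda=\cE_\Lambda([D\omega_{\Lambda,-t}:D\omega_\Lambda]_\alpha)\in\cO_\Lambda .
\]
By (A2), $P_\Lambda$ is the identity on the range of $P$. The vectors
$(\Delta^{\ii\theta}-1)\Psi$, with $\theta\in\rr$ and $\Psi\in\cH$, span a dense subspace
of $\ker P$, and by (A1)
\[
P_\Lambda(\Delta^{\ii\theta}-1)\Psi
=P_\Lambda(\Delta^{\ii\theta}-\Delta_\Lambda^{\ii\theta})\Psi\to0 .
\]
Thus $P_\Lambda\to P$ strongly, and (A3) gives
\begin{equation}\label{key}
\pi_\Lambda(Y_\Lambda)\Omega=P_\Lambda\Delta_{\Lambda,-t}^\alpha\Omega
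\ \longrightarrow\ P\Delta_{-t}^\alpha\Omega=Y\Omega .
\end{equation}

{\bf (1)} It suffices to show that $\pi_\Lambda(Y_\Lambda)\to Y$ strongly. If
$\pi_\Lambda=\pi|_{\cO_\Lambda}$, this follows from~\eqref{key} and~\eqref{sep}. Under
(A4), take $A\in\cO_\loc$. The bounded net $B_\Lambda=J_\Lambda\pi_\Lambda(A)J_\Lambda$
converges strongly to $B=JAJ\in\fM'$, and $B_\Lambda$ commutes with
$\pi_\Lambda(\cO_\Lambda)$ on $\cH_\Lambda$. Hence
\[
\pi_\Lambda(Y_\Lambda)B_\Lambda\Omega=B_\Lambda\pi_\Lambda(Y_\Lambda)\Omega
\to BY\Omega=YB\Omega .
\]
The claim follows because $B_\Lambda\Omega\to B\Omega$ and the vectors
$B\Omega=JA\Omega$ are dense.

{\bf (2)} Let $f(x)=x\chi(x)$, where $\chi\in C_c^\infty((0,\infty))$ and
$0\le\chi\le1$. By~\eqref{form},
\[
\omega_s(Y)-\langle f(\Delta_s)\Omega,Y\Omega\rangle
=\langle(1-\chi(\Delta_s))\Delta_s^{1/2}\Omega,\Delta_s^{1/2}Y\Omega\rangle ,
\]
and also $\|\Delta_s^{1/2}Y\Omega\|\le1=\|\Delta_s^{1/2}\Omega\|$. Since
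$(1-\chi)^2\le1-\chi$, we obtain
\begin{equation}\label{cut}
|\omega_s(Y)-\langle f(\Delta_s)\Omega,Y\Omega\rangle|^2
\le1-\langle\Omega,f(\Delta_s)\Omega\rangle .
\end{equation}
The same inequality holds in finite volume. Fourier inversion gives
$f(x)=\int g(\theta)x^{\ii\theta}\dd\theta$ with $g\in L^1(\rr)$, so
$f(\Delta_{\Lambda,s})\Omega\to f(\Delta_s)\Omega$ by (A3) and dominated convergence.
Together with~\eqref{key} and~\eqref{cut}, this yields
\[
\limsup_\Lambda|\omega_{\Lambda,s}(Y_\Lambda)-\omega_s(Y)|
\le2\bigl(1-\langle\Omega,f(\Delta_s)\Omega\rangle\bigr)^{1/2}.
\]
The right-hand side tends to $0$ as $\chi\uparrow1$.
\end{proof}

For the vector state of $B\Omega$, $B\in\fM'$, the finite-volume quantity whose limit is
computed in~\cite{TDL} is
$\langle B^\ast B\Omega,\pi_\Lambda(Y_\Lambda)\Omega\rangle$. By~\eqref{key} it converges
to $\langle B\Omega,YB\Omega\rangle$ under (A1)--(A3) alone.

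\subsection{Convergence of Connes' cocycles}

In both models the dynamics is a local perturbation of a free one, in the following
sense.
\begin{quote}
{\bf (LP)} There are $C^\ast$-dynamics $\tau_\fr$ and $\tau_{\Lambda,\fr}$ that preserve
$\omega$ and $\omega_\Lambda$. The generators of $\tau$ and $\tau_\Lambda$ are obtained
from theirs by adding $\ii[V,\,\cdot\,]$ and $\ii[V_\Lambda,\,\cdot\,]$, where $V\in\cO$
and $V_\Lambda\in\cO_\Lambda$ are self-adjoint, $\sup_\Lambda\|V_\Lambda\|<\infty$, and
\[
\slim_\Lambda\pi_\Lambda(\tau_{\Lambda,\fr}^t(V_\Lambda))=\tau_\fr^t(V),\qquad t\in\rr .
\]
\end{quote}

\begin{proposition}\label{prop:cocycle}
{\rm (A1)} and {\rm (LP)} imply {\rm (A3)}.
\end{proposition}

\begin{proof}
In the interaction picture~\cite[Section~5.4.1]{BR} one has
$\tau^t=\Gamma_t\tau_\fr^t(\cdot)\Gamma_t^\ast$, with the unitary
\begin{equation}\label{dyson}
\Gamma_t=\sum_{n\ge0}(\ii t)^n\int_{0\le u_1\le\dots\le u_n\le1}
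\tau_\fr^{tu_1}(V)\cdots\tau_\fr^{tu_n}(V)\,\dd u_1\cdots\dd u_n .
\end{equation}
Thus $\tau^{-t}(A)=\tau_\fr^{-t}(\Gamma_t^\ast A\Gamma_t)$ and
$\omega_{-t}(A)=\omega(\Gamma_t^\ast A\Gamma_t)$. By~\eqref{form},
$\|\Delta_{-t}^{1/2}A\Omega\|=\|\Delta^{1/2}\Gamma_t^\ast A\Omega\|$ for $A\in\fM$. As
$\Gamma_t$ maps the core $\fM\Omega$ onto itself,
\begin{equation}\label{conj}
\Delta_{-t}=\Gamma_t\Delta\Gamma_t^\ast,\qquad
[D\omega_{-t}:D\omega]_{\ii\theta}=\Gamma_t\,\varsigma^\theta(\Gamma_t^\ast).
\end{equation}
The same holds in finite volume, on $\cH_\Lambda$. By (LP) and dominated convergence
in~\eqref{dyson}, $\pi_\Lambda(\Gamma_{\Lambda,t})\to\Gamma_t$ strongly. These operators
are unitary, so their adjoints converge strongly too. With (A1),
\[
\Delta_{\Lambda,-t}^\alpha\Omega
=\pi_\Lambda(\Gamma_{\Lambda,t})\Delta_\Lambda^\alpha
\pi_\Lambda(\Gamma_{\Lambda,t})^\ast\Omega
\to\Gamma_t\Delta^\alpha\Gamma_t^\ast\Omega=\Delta_{-t}^\alpha\Omega .\qedhere
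\]
\end{proof}

Under (LP) the two regularity assumptions of the Introduction are automatic. The group
$\tau_\fr$ extends to $\fM$ because it preserves $\omega$, hence so does $\tau$, and the
cocycle in~\eqref{conj} belongs to $\cO$.

\section{Open Quantum Spin Systems}\label{sec:spin}

\subsection{The setting}

The model is Ruelle's~\cite{Ruelle}, and the approximation scheme is that
of~\cite[Section~3.2]{TDL}. Let
\begin{equation}\label{G}
G=S\sqcup R_1\sqcup\dots\sqcup R_M ,
\end{equation}
with $S$ finite and each $R_j$ countably infinite. Every site carries a copy of a fixed
matrix algebra. For $X\subseteq G$ let $\cO_X$ be the tensor product of these algebras
over $X$, and put $\cO=\cO_G$. An interaction $\Phi$ assigns a self-adjoint
$\Phi(X)\in\cO_X$ to each finite $X$.
\begin{quote}
{\bf (DEC)} $\Phi(X)=0$ if $X$ meets two different reservoirs $R_j$, and for some
$\lambda>0$,
\[
\|\Phi\|_\lambda=\sup_{x\in G}\sum_{X\ni x}\|\Phi(X)\|\,\e^{\lambda(|X|-1)}<\infty .
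\]
\end{quote}
The local Hamiltonians $\sum_{X\subseteq\Lambda}\Phi(X)$ then define a $C^\ast$-dynamics
$\tau$ on $\cO$, and likewise $\tau_S$ on $\cO_S$ and $\tau_j$ on
$\cO_{R_j}$~\cite[Theorem~6.2.4 and its proof]{BR}. The dynamics $\tau$ is the
perturbation of $\tau_\fr=\tau_S\otimes\tau_1\otimes\dots\otimes\tau_M$ by the
absolutely convergent sum
\[
V=\sum_{X\cap S\ne\emptyset,\ X\not\subseteq S}\Phi(X).
\]
The reference state is $\omega=\omega_S\otimes\omega_1\otimes\dots\otimes\omega_M$, where
$\omega_S$ is the normalized trace and $\omega_j$ is a $(\tau_j,\beta_j)$-KMS state,
$\beta_j>0$. The modular group of $\omega_j$ is $\theta\mapsto\tau_j^{-\beta_j\theta}$.
We write $\Omega_j$ for its GNS vector and $\Delta_{R_j}$ for its modular operator.

Let $\cI$ consist of the finite sets $\Lambda\supseteq S$, and put
$\Lambda_j=\Lambda\cap R_j$. We take $\omega_\Lambda$ and $\pi_\Lambda$ to be the
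restrictions of $\omega$ and $\pi$ to $\cO_\Lambda$. The state $\omega_\Lambda$ is
faithful because $\cO$ is simple and $\Omega$ is separating. Let $\rho_{\Lambda_j}$ be
the density matrix of $\omega_j$ on $\cO_{\Lambda_j}$. The Hamiltonian of
$\tau_{\Lambda,\fr}$ is
\[
\sum_{X\subseteq S}\Phi(X)-\sum_{j=1}^M\beta_j^{-1}\log\rho_{\Lambda_j}.
\]
That of $\tau_\Lambda$ is obtained by adding $V_\Lambda$, the part of the sum $V$ with
$X\subseteq\Lambda$. Note that $V_\Lambda\to V$ in norm and
$\|V_\Lambda\|\le|S|\,\|\Phi\|_\lambda$.

\subsection{TDL of 2TMEP}

As in~\cite{TDL}, the reservoirs are assumed to be ergodic.
\begin{quote}
{\bf (SE)} For every $j$, every $\omega_j$-normal state $\nu$ and every
$A\in\cO_{R_j}$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\nu(\tau_j^t(A))\,\dd t=\omega_j(A).
\]
\end{quote}

\begin{theorem}\label{thm:spin}
Assume {\rm (DEC)} and {\rm (SE)}. Then {\rm (A1)--(A3)} and both conclusions of
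Theorem~\ref{thm:main} hold, for arbitrary $\beta_1,\dots,\beta_M>0$.
\end{theorem}

We need two lemmas. The first is due to Araki~\cite{Araki}. We prove it by the usual
Galerkin argument, an elementary case of monotone convergence of
forms~\cite{Simon}.

\begin{lemma}\label{lem:araki}
In the setting of Section~\ref{sec:abstract}, let $\omega_\Lambda$ and $\pi_\Lambda$ be
the restrictions of $\omega$ and $\pi$. Then {\rm (A1)} holds, locally uniformly in
$\theta$.
\end{lemma}

\begin{proof}
Give the domain of $\Delta^{1/2}$ its graph inner product
$\langle\cdot,\cdot\rangle_+$. By~\eqref{form},
\[
\|A\Omega\|_+^2=\|A\Omega\|^2+\|A^\ast\Omega\|^2,\qquad A\in\fM .
\]
It follows that on $\cH_\Lambda$ this inner product is the form of $1+\Delta_\Lambda$.
It also follows that $\bigcup_\Lambda\cH_\Lambda$ is dense for $\|\cdot\|_+$, since
$\cO_\loc$ is strong-$\ast$ dense in $\fM$.

For $\Psi,\Psi'\in\cH_\Lambda$ we have
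\[
\langle\Psi',(1+\Delta_\Lambda)^{-1}\Psi\rangle_+=\langle\Psi',\Psi\rangle
=\langle\Psi',(1+\Delta)^{-1}\Psi\rangle_+ .
\]
So $(1+\Delta_\Lambda)^{-1}\Psi$ is the $\langle\cdot,\cdot\rangle_+$-orthogonal
projection of $(1+\Delta)^{-1}\Psi$ onto $\cH_\Lambda$, and converges to it as $\Lambda$
increases. Hence $(1+\Delta_\Lambda)^{-1}\to(1+\Delta)^{-1}$ strongly. By polynomial
approximation, $g(\Delta_\Lambda)\to g(\Delta)$ strongly for every $g$ continuous on
$[0,\infty]$. Taking $g_\theta(x)=x^{1/2+\ii\theta}/(1+x)$, we get for every
$\Psi\in\cH$
\[
\|(\Delta_\Lambda^{\ii\theta}-\Delta^{\ii\theta})g_0(\Delta)\Psi\|
\le\|(g_0(\Delta)-g_0(\Delta_\Lambda))\Psi\|
+\|(g_\theta(\Delta_\Lambda)-g_\theta(\Delta))\Psi\|\to0 .
\]
The range of $g_0(\Delta)$ is dense, which gives (A1). The convergence is locally
uniform because $\theta\mapsto g_\theta$ is continuous in the supremum norm.
\end{proof}

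The first half of the next proof reproves the absence of nonzero eigenvalues
established in~\cite{JP01}.

\begin{lemma}\label{lem:kernel}
Under {\rm (SE)}, $\ker\log\Delta\subseteq\cO_S\Omega$.
\end{lemma}

\begin{proof}
We first work in the GNS representation of one reservoir, with von Neumann algebra
$\fM_j$. Applied to vector states, (SE) says that $\cE(A)=\omega_j(A)1$ for
$A\in\cO_{R_j}$. So $\ker\log\Delta_{R_j}=\cc\Omega_j$, and the $\varsigma$-invariant
elements of $\fM_j$ are scalars.

Let $\kappa$ be an eigenvalue of $\log\Delta_{R_j}$, and choose $A\in\fM_j$ with
$A\Omega_j$ not orthogonal to the eigenspace. By the mean ergodic theorem
and~\eqref{sep}, the averages of $\e^{-\ii\kappa\theta}\varsigma^\theta(A)$ converge to
a nonzero $Z\in\fM_j$ with $\varsigma^\theta(Z)=\e^{\ii\kappa\theta}Z$. Then $Z^\ast Z$
and $ZZ^\ast$ are invariant, so both equal $\|Z\|^2\,1$. By~\eqref{form},
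\[
\|Z\|^2=\omega_j(ZZ^\ast)=\|\Delta_{R_j}^{1/2}Z\Omega_j\|^2=\e^\kappa\|Z\|^2 ,
\]
and $\kappa=0$. Thus $\log\Delta_{R_j}$ has no eigenvalue on $\Omega_j^\perp$.

Now $\log\Delta=\sum_j\log\Delta_{R_j}$ on the tensor product of the GNS spaces. The
spectral measure of a product vector is the convolution of those of its factors. It has
no atom if some factor lies in $\Omega_j^\perp$. Such product vectors are therefore
orthogonal to $\ker\log\Delta$, and they span a dense subspace of $(\cO_S\Omega)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Lemma~\ref{lem:araki} gives (A1). Lemma~\ref{lem:kernel} gives (A2), because
$\varsigma_\Lambda$ fixes $\cO_S$ pointwise. For a local product
$A=A_S\otimes A_1\otimes\dots\otimes A_M$, Lemma~\ref{lem:araki} applied to each
reservoir gives
\[
\tau_{\Lambda,\fr}^t(A)\Omega
=\tau_S^t(A_S)\Omega_S\otimes\bigotimes_{j=1}^M
\Delta_{\Lambda_j}^{-\ii t/\beta_j}A_j\Omega_j\ \longrightarrow\ \tau_\fr^t(A)\Omega .
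\]
By linearity and~\eqref{sep}, $\tau_{\Lambda,\fr}^t(A)\to\tau_\fr^t(A)$ strongly for all
$A\in\cO_\loc$. Since $V_\Lambda\to V$ in norm and the dynamics are isometric, (LP)
follows. Proposition~\ref{prop:cocycle} now gives (A3).
\end{proof}

\subsection{Remarks}\label{sec:spinremarks}

{\bf 1. The auxiliary properties.} Under the condition
$\lambda>\bar\beta_\lambda:=\|\Phi\|_\lambda\max_j\beta_j$, the statement
of~\cite[Theorem~3.3]{TDL} also asserts the hypotheses (TDL1)--(TDL3) of that paper.
Beyond what is proved above or holds by construction, they consist of the following
facts.

\emph{The conjugations $J_\Lambda$ converge strongly to $J$.} For local $A$, with $g_0$
as in Lemma~\ref{lem:araki},
\[
J_\Lambda g_0(\Delta_\Lambda)A\Omega=(1+\Delta_\Lambda^{-1})^{-1}A^\ast\Omega
\to(1+\Delta^{-1})^{-1}A^\ast\Omega=Jg_0(\Delta)A\Omega .
\]
Moreover $g_0(\Delta_\Lambda)A\Omega\to g_0(\Delta)A\Omega$, and these limits are dense.

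\emph{The cocycles converge strongly.} This is (A3) combined with~\eqref{sep}.

\emph{For local $A$, $\tau_\Lambda^t(A)\to\tau^t(A)$ strongly and locally uniformly in
$t$.} By Lemma~\ref{lem:araki} and~\eqref{dyson}, each factor of
$\Gamma_{\Lambda,t}\tau_{\Lambda,\fr}^t(A)\Gamma_{\Lambda,t}^\ast$ converges in this
sense.

\emph{If $\lambda>\bar\beta_\lambda$, then $z\mapsto[D\omega_s:D\omega]_z$ has a bounded
analytic extension to $0\le\mathrm{Re}\,z\le\frac12$.} The generator $\delta_j$ of
$\tau_j$ satisfies
\[
\|\delta_j^n(A)\|\le n!\,(2\|\Phi\|_\lambda/\lambda)^n\,\e^{\lambda|X|}\|A\|,
\qquad A\in\cO_X ,
\]
see~\cite[proof of Theorem~6.2.4]{BR}. Each term of $V$ meets only one reservoir.
Summing over these terms, we find that $\theta\mapsto\varsigma^\theta(V)$ is analytic for
$|\mathrm{Im}\,\theta|<\lambda/(2\bar\beta_\lambda)$, with norm depending only on
$\mathrm{Im}\,\theta$. Since $\varsigma$ commutes with $\tau_\fr$, the claim follows
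from~\eqref{dyson} and~\eqref{conj}.

By uniqueness of analytic continuation, $C=[D\omega_s:D\omega]_{1/2}$ then satisfies
$C\Omega=\Delta_s^{1/2}\Omega$. This vector represents $\omega_s$ and is fixed by $J$.
So $\omega_s$ is the vector state of $B\Omega$ with $B=JCJ\in\fM'$, as
in~\cite[Proposition~2.1]{TDL}.

\medskip\noindent
{\bf 2. Local Gibbs states.} It is asked in~\cite[Section~3.4, Remark~1]{TDL} whether the
restricted states can be replaced by the Gibbs states of the local Hamiltonians. That is
a different approximation scheme, and we do not treat it here.

\section{The Electronic Black Box Model}\label{sec:ebbm}

\subsection{The Araki--Wyss representation}

Let $G$ be as in~\eqref{G} and $\fh=\ell^2(G)$. For $X\subseteq G$ let $\cO_X$ be the
gauge-invariant part of $\CAR(\ell^2(X))$, and put $\cO=\cO_G$. Given a bounded
self-adjoint operator $k$ on $\fh$, set $T=(1+\e^k)^{-1}$. The formula
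\[
\pi_k(a^\ast(f))=a^\ast\bigl((1-T)^{1/2}f\oplus0\bigr)
+a\bigl(0\oplus\overline{T^{1/2}f}\bigr)
\]
defines a representation of $\CAR(\fh)$ on the fermionic Fock space over $\fh\oplus\fh$.
We use its standard properties~\cite{AW,DG}. The vacuum $\Omega$ is cyclic and
separating, and it induces the quasi-free state with density $T$. The modular group maps
$a^\ast(f)$ to $a^\ast(\e^{-\ii\theta k}f)$, one has
$\log\Delta=\dd\Gamma((-k)\oplus\bar k)$, and $J$ does not depend on $k$.

The GNS space of $\cO$ is the subspace $\cH$ with equally many particles in the two
summands. It does not depend on $k$ either, and the modular objects of $\cO$ are the
restrictions of $\Delta$ and $J$ to $\cH$.

\subsection{The setting}

Let $h_S$ and $h_j$ be bounded self-adjoint operators on $\ell^2(S)$ and $\ell^2(R_j)$,
let $\beta_j>0$ and $\mu_j\in\rr$, and set
\[
h=h_S\oplus\bigoplus_{j=1}^Mh_j,\qquad k=0\oplus\bigoplus_{j=1}^M\beta_j(h_j-\mu_j).
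\]
The reference state $\omega$ is quasi-free with density $(1+\e^k)^{-1}$, and
$\pi=\pi_k$.\footnote{The block of the density on $\ell^2(S)$ is printed as $1$
in~\cite{TDL}. The value $\frac12$, which makes $\omega$ faithful, is the one used in
the proofs there.} The free dynamics is
$\tau_\fr^t(a^\ast(f))=a^\ast(\e^{\ii th}f)$. The dynamics $\tau$ is its perturbation by
a self-adjoint $V\in\cO_{G_0}$, where $G_0\supseteq S$ is finite. This includes the
hopping terms and the interaction inside $S$ of~\cite[Section~4.2]{TDL}.

Let $\cI$ consist of the finite sets $\Lambda\supseteq G_0$. With $1_\Lambda$ the
projection onto $\ell^2(\Lambda)$, put $h_\Lambda=1_\Lambda h1_\Lambda$ and
$k_\Lambda=1_\Lambda k1_\Lambda$. We define $\omega_\Lambda$, $\pi_\Lambda$,
$\varsigma_\Lambda$, $\tau_{\Lambda,\fr}$ and $\tau_\Lambda$ by the same formulas, with
$(h_\Lambda,k_\Lambda)$ in place of $(h,k)$ and with $V_\Lambda=V$. These objects make
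sense on all of $\CAR(\fh)$. The three groups preserve $\cO_\Lambda$, and the
finite-volume system is obtained by restriction to this algebra.

\subsection{TDL of 2TMEP}

The ergodicity assumption is again that of~\cite{TDL}.
\begin{quote}
{\bf (FE)} The spectra of $h_1,\dots,h_M$ are purely absolutely continuous.
\end{quote}

\begin{theorem}\label{thm:ebbm}
Assume {\rm (FE)}. Then {\rm (A1)--(A4)} and both conclusions of Theorem~\ref{thm:main}
hold.
\end{theorem}

\begin{proof}
The bounded nets $h_\Lambda$ and $k_\Lambda$ converge strongly to $h$ and $k$, and so do
their continuous functions. Since $\|a^\ast(f)\|=\|f\|$, the limits
\begin{equation}\label{norm}
\pi_\Lambda(A)\to\pi(A),\qquad
\varsigma_\Lambda^\theta(A)\to\varsigma^\theta(A),\qquad
\tau_{\Lambda,\fr}^t(A)\to\tau_\fr^t(A)
\end{equation}
hold in norm for $A=a^\ast(f)$. All these maps are $\ast$-morphisms, so \eqref{norm}
holds for every $A\in\CAR(\fh)$.

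This gives (LP) and the first half of (A4). Since $\varsigma_\Lambda$ preserves
$\cO_\Lambda$, the conjugation $J$ restricts to the modular conjugation on
$\cH_\Lambda$. We take $J_\Lambda=J$, which completes (A4). For local $A$,
\[
\pi_\Lambda(A)\Omega\to\pi(A)\Omega,\qquad
\Delta_\Lambda^{\ii\theta}\pi_\Lambda(A)\Omega
=\pi_\Lambda(\varsigma_\Lambda^\theta(A))\Omega\to\Delta^{\ii\theta}\pi(A)\Omega .
\]
This proves (A1), and Proposition~\ref{prop:cocycle} gives (A3).

By (FE), $(-k)\oplus\bar k$ has no eigenvalue on the orthogonal complement of
$\ell^2(S)\oplus\ell^2(S)$. The convolution argument of Lemma~\ref{lem:kernel}, applied
in each tensor power, shows that $\ker\log\Delta$ lies in the Fock space over
$\ell^2(S)\oplus\ell^2(S)$. The intersection of this space with $\cH$ is
$\pi(\cO_S)\Omega$. On $\cO_S$ we have $\pi_\Lambda=\pi$ and
$\varsigma_\Lambda^\theta=\mathrm{id}$, so (A2) holds.
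\end{proof}

\subsection{Remarks}

{\bf 1. The auxiliary properties.} The statement of~\cite[Theorem~4.2]{TDL} also asserts
the hypotheses (TDL1)--(TDL6) of that paper. Those not yet covered concern the
convergence of the dynamics, and the analytic continuation of the cocycles and of the
modular orbit of the entropy production observable
$\sigma=\partial_\theta\varsigma^\theta(V)|_{\theta=0}$.

The last limit in~\eqref{norm} is locally uniform in $t$. By~\eqref{dyson}, the same is
true of $\tau_\Lambda^t(A)\to\tau^t(A)$. The unitary groups implementing the free
dynamics converge strongly and locally uniformly, by the argument used for (A1).

Next, $\e^{zk_\Lambda}\to\e^{zk}$ strongly and locally uniformly in $z\in\cc$, and $V$
is a polynomial in creation and annihilation operators. So the entire functions
$\varsigma_\Lambda^z(V)$ converge to $\varsigma^z(V)$ in norm, locally uniformly. Their
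derivatives $\varsigma_\Lambda^z(\sigma_\Lambda)$ then converge to $\varsigma^z(\sigma)$
in the same sense. The norms of all these functions depend only on $\mathrm{Im}\,z$.
By~\eqref{dyson} and~\eqref{conj}, the cocycles are entire, are bounded on vertical
strips, and converge in norm at every point of $\cc$. The last paragraph of Remark~1 in
Section~\ref{sec:spinremarks} applies unchanged.

\medskip\noindent
{\bf 2. The restriction of the initial state.} For spin systems, \eqref{restr} is the
restriction of the state $\nu$ along the inclusion $\cO_\Lambda\subset\cO$. For the EBBM
the two notions differ, because $\pi_\Lambda\ne\pi$ on $\cO_\Lambda$. For the vector
state of $\Omega$, \eqref{restr} gives $\omega_\Lambda$. This agrees with the expression
from~\cite{TDL} recalled after Theorem~\ref{thm:main}, taken at $B=1$. The inclusion
gives $\omega|_{\cO_\Lambda}$ instead, and the theorem cannot be read in that way.

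\begin{proposition}\label{prop:counter}
There is an EBBM satisfying {\rm (FE)} such that, for some $t\in\rr$ and
$\alpha\in\ii\rr$, the net $\fF_{\omega|_{\cO_\Lambda},t}(\alpha)$ does not converge to
$\fF_{\omega,t}(\alpha)$.
\end{proposition}

\begin{proof}
Take $S=\{0\}$, $h_S=0$ and $M=1$. Let $R_1$ be the binary tree with root $r$, and $h_1$
its adjacency matrix. This operator is a direct sum of half-line Jacobi matrices with
zero diagonal and constant off-diagonal entries $\sqrt2$. So (FE) holds, and the spectral
measure of the basis vector $e_r$ is the semicircle law on $[-2\sqrt2,2\sqrt2]$. Take
$\beta_1=1$ and $\mu_1=-3$. Then $k=h_1+3$ on $\ell^2(R_1)$, with spectrum a compact
interval $I\subset(0,\infty)$. Let $V=\dd\Gamma(v)$ with
$v=|e_0\rangle\langle e_r|+|e_r\rangle\langle e_0|$.

Suppose that convergence holds for all $t$ and $\alpha$. By Theorem~\ref{thm:ebbm} with
$s=0$,
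\[
d_\Lambda(t,\alpha):=\fF_{\omega|_{\cO_\Lambda},t}(\alpha)-\fF_{\omega_\Lambda,t}(\alpha)
=(\omega\circ\cE_\Lambda-\omega_\Lambda)
\bigl(\tau_\Lambda^t(\e^{-\alpha\,\dd\Gamma(k_\Lambda)})\,
\e^{\alpha\,\dd\Gamma(k_\Lambda)}\bigr)
\]
then tends to $0$ on $\rr\times\ii\rr$. The functions $d_\Lambda$ are entire on $\cc^2$.
They are locally bounded uniformly in $\Lambda$, by~\eqref{dyson}, \eqref{conj} and the
bound $\|\varsigma_\Lambda^z\tau_{\Lambda,\fr}^w(V)\|\le2\e^{2|z|\|k\|+2|w|\|h\|}$. By
Vitali's theorem, $b_\Lambda:=\partial_t^2\partial_\alpha d_\Lambda(0,0)\to0$.

Let $p_E$ be the eigenprojections of $k_\Lambda$ on $\ell^2(\Lambda)$, and put
\[
\phi(x)=(1+\e^x)^{-1},\qquad\psi_E=p_Ee_r,\qquad
m=\sum_Ep_E(\phi(k)-\phi(E))p_E .
\]
The functional $\omega\circ\cE_\Lambda-\omega_\Lambda$ maps $\dd\Gamma(y)$ to $\tr(my)$.
Since $m$ commutes with $h_\Lambda$ and $me_0=0$,
\[
b_\Lambda=\tr\bigl(m[h_\Lambda+v,[v,k_\Lambda]]\bigr)
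=2\sum_{E\in I}E\,\langle\psi_E,(\phi(k)-\phi(E))\psi_E\rangle
\ge c\sum_{E\in I}\|(k-E)\psi_E\|^2 ,
\]
with $c>0$ independent of $\Lambda$. The inequality holds because
$\langle\psi_E,(k-E)\psi_E\rangle=0$ and $\phi''$ has a positive minimum on $I$.

Now let $\Lambda$ consist of the site $0$, the generations $0,\dots,n$ of the tree, and
one descending path of length $N$ from each vertex of generation $n$. Every vertex of
$\Lambda$ of generation at least $n$ has a child outside $\Lambda$. There
$(k-E)\psi_E$ takes the value of $\psi_E$ at the parent. The real function $\psi_E$ is
constant on each generation of $\Lambda$. If $u_j$ is its component along the normalized
indicator of generation $j$, we therefore have
\[
\|(k-E)\psi_E\|^2\ge\sum_{j\ge n}u_j^2 .
\]
The $u_j$ satisfy the Jacobi recurrence at energy $E-3$, with off-diagonal entries
$\sqrt2$ up to generation $n$ and $1$ afterwards.

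Let $|E-3|\le1$. Solving the recurrence backwards gives
$\sum_{j<n}u_j^2\le C_n(u_n^2+u_{n+1}^2)$, with $C_n$ independent of $E$ and $N$. For
$n\le j<n+N$, the quantity $u_j^2+u_{j+1}^2-(E-3)u_ju_{j+1}$ does not depend on $j$, and
it lies between $\frac12$ and $\frac32$ times $u_j^2+u_{j+1}^2$. Hence
$\sum_{j\ge n}u_j^2\ge\frac N6(u_n^2+u_{n+1}^2)$. If we choose $N\ge6C_n$, the
generations $j\ge n$ carry at least half of $\|\psi_E\|^2$, and so
\[
b_\Lambda\ge\frac c2\sum_{|E-3|\le1}\|\psi_E\|^2 .
\]
As $n\to\infty$ these sets $\Lambda$ exhaust $G$, and the spectral measure of $e_r$ for
$k_\Lambda-3$ converges weakly to the semicircle law. The right-hand side thus has a
positive lower limit, which contradicts $b_\Lambda\to0$.
\end{proof}

\end{document}
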